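\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Tag}{\mathsf{Tag}}
\newcommand{\Hid}{\mathsf{Hid}}
\newcommand{\nil}{\mathbf 0}
\newcommand{\Coin}{\mathrm{Coin}}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\st}{\mathrm{st}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\wk}{\mathrm{wk}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\Arm}{Arm}
\DeclareMathOperator{\post}{post}

\title{Full Abstraction for Angelic, Branching and Weak\\ Scheduled Bisimilarity of Quantum Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

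\begin{document}
\maketitle

\begin{abstract}
Ceragioli, Gadducci, Lomurno and Tedeschi characterise the contextual equivalence of the quantum process calculus lqCCS by a labelled bisimilarity. Their theorem concerns the strong demonic equivalence, where processes must agree on every internal step and on the name of every scheduling choice. They leave the angelic, branching and weak variants open.

We prove full abstraction for all these variants, with unrestricted quantum input and with recursion. Forgetting the schedulers in the existing labelled semantics is unsound. We replace it with a semantics of tables, which follows all outcomes of an interaction together and needs no closure under superoperators.

We also determine the complexity of the new equivalences. Without recursion they are PSPACE-complete. For finite-control processes over unbounded ordered data, the strong equivalence is Ackermann-complete. The branching and weak ones are Ackermann-complete in the absence of divergence, and $\Sigma^1_1$-complete in general.
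\end{abstract}

\section{Introduction}

A quantum protocol can be verified by showing that no observer distinguishes it from its specification. This method depends on giving observers the right power. If non-deterministic choices may depend on the state of an unmeasured qubit, observers can separate preparations that quantum theory identifies.

The calculus lqCCS of Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{source} avoids this problem through \emph{tags}. A scheduler names a tag, and all probabilistic branches follow that choice. The main theorem of~\cite{source} says that the resulting contextual equivalence, saturated bisimilarity, equals a labelled bisimilarity closed under superoperators on the environment. For processes without external quantum input, that closure can be dropped.

The equivalence in this theorem is \emph{strong}, since it counts internal steps, and \emph{demonic}, since a move must be answered with the same scheduler. A specification must therefore reproduce the number and the tags of the internal steps of the implementation. The authors leave three extensions to future work: \emph{angelic} equivalence, in which tags only determine which moves are feasible; \emph{weak} and \emph{branching} equivalences; and schedulers that use classical information.

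We extend their theorem in these three directions. We fix a set of hidden tags, whose names need not be matched, so that the demonic and angelic equivalences are the two extreme cases. Theorem~\ref{thm:fa} gives a fully abstract labelled bisimilarity for each such set and for each of the strong, branching and weak modes. It allows quantum input and recursion, and it does not quantify over superoperators. Corollary~\ref{cor:policy} covers schedulers that read the classical state of a process. Theorem~\ref{thm:cx} then identifies which of the new equivalences are decidable, with matching upper and lower bounds.

\paragraph{Synopsis}
Section~\ref{sec:preview} explains the obstacles and Section~\ref{sec:back} recalls the calculus. Section~\ref{sec:sat} defines the contextual equivalences. Section~\ref{sec:lab} states the results, and Section~\ref{sec:real} applies them to two protocols. Sections~\ref{sec:rel} and~\ref{sec:conc} discuss earlier and future work. Complete proofs are in the appendices.

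\section{Preview of the Approach}\label{sec:preview}

The obvious candidate for an angelic labelled bisimilarity takes the definition of~\cite{source} and lets the reply use a different scheduler. This fails even without qubits.

\begin{example}\label{ex:naive}
Let $\Coin(x)$ assign a fair random bit to $x$, and put
\begin{align*}
P&=t{:}\Coin(x).\,t{:}c!x.\,(t_0{:}a!0+t_1{:}a!1),\\
Q&=t{:}\Coin(x).\,t{:}c!x.\,\ite{x=0}{(t_0{:}a!0+t_1{:}a!1)}{(t_0{:}a!1+t_1{:}a!0)}.
\end{align*}
After either output on $c$, the two processes differ at most by a renaming of tags. The candidate relation therefore equates them. Now take
\[
R=u{:}c?x.\,u{:}a?y.\,\ite{x=y}{u{:}\tau}{\nil}.
\]
Using $t_0$, the system $Q\parallel R$ performs four steps with probability $1$. No choice of schedulers lets $P\parallel R$ do so.
\end{example}

An observer keeps the outcomes $c!0$ and $c!1$ in one distribution, and the next scheduler must serve both. The states of our labelled semantics will accordingly be \emph{tables}, which hold one distribution for each history of interaction.

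There is a second obstacle. When tags are hidden, a reply may also schedule the observer differently, so fresh tags no longer force both sides to run the same test. Moreover, the only basic observable is the total probability. We will use coins with linearly independent biases to make that single number reveal both the progress of the observer and its measurement statistics.

\section{Background}\label{sec:back}

\subsection{The Calculus}

We use the tagged calculus of~\cite{source}, extended with process constants $\mathsf N$:
\begin{align*}
P&::=\nil_{\tilde e}\mid\alpha.P\mid\ite{e}{P}{P}\mid P+P\mid P\parallel P\mid P\setminus c\mid\mathsf N(\tilde e),\\
\alpha&::=t{:}\tau\mid(t,t'){:}\tau\mid t{:}c?x\mid t{:}c!e\mid t{:}\mathcal E(\tilde e)\mid t{:}\mathbb M(\tilde e\triangleright x).
\end{align*}
Values are Booleans, natural numbers and qubit names. Expressions use $\neg$, $\vee$, $\le$ and $=$. The symbol $\mathcal E$ denotes a trace-preserving superoperator, and $\mathbb M=\{M_j\}_j$ a measurement. We write $\Coin_\theta$ for the measurement on no qubits that returns $0$ with probability $\theta$ and $1$ otherwise.

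Constants are defined by finitely many guarded equations with typed parameters. The equations that a process can call count as part of that process. A process is \emph{recursion-free} if it has no constants, as in~\cite{source}.

Fix a finite set $\Sigma$ of qubits. The \emph{type} $\Sigma_P\subseteq\Sigma$ of a process is the set of qubits it owns. Parallel components own disjoint sets, and $\nil_{\tilde q}$ keeps $\tilde q$ forever.

A \emph{scheduler} $s$ is a tag or a pair of tags. A prefix is enabled by the scheduler that decorates it. Sums, conditionals, restrictions and calls behave as in value-passing CCS. In $P\parallel R$, either component can move alone. Complementary actions with tags $t$ in $P$ and $u$ in $R$ synchronise under the scheduler $(t,u)$. A process can receive only qubits that it does not own.

As in~\cite{source}, processes and their derivatives are assumed \emph{deterministic}: a scheduler enables at most one transition, except that it may enable inputs of different values on one channel. Parallel composition with disjoint tags preserves this property.

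\subsection{Quantum Distributions}

A \emph{distribution} is a finite formal sum $D=\sum_i\rho_i\cdot P_i$. The $P_i$ are closed processes of one type $\Gamma$, and the weights $\rho_i$ are positive operators on the qubits $\Sigma$, of total trace at most $1$. Its \emph{mass} and \emph{environment} are
\[
|D|=\sum_i\tr\rho_i,\qquad \env(D)=\sum_i\tr_\Gamma\rho_i .
\]
The zero distribution has every type.

We write $D/s{:}\mu$ for the result of the action $\mu$ under the scheduler $s$, and $D/s$ when $\mu=\tau$. This operation is linear in $D$, and a summand that cannot perform the move contributes $0$. The prefixes that change weights give
\[
\big(\rho\cdot t{:}\mathcal E(\tilde q).P\big)/t=\mathcal E(\rho)\cdot P,\qquad
\big(\rho\cdot t{:}\mathbb M(\tilde q\triangleright x).P\big)/t=\sum_jM_j\rho M_j^\dagger\cdot P[j/x].
\]
A \emph{reduct} of $D$ is any $D/s_1/\cdots/s_k$ with $k\ge0$. We use three immediate properties of the rules.
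\begin{itemize}
\item[(F1)] A $\tau$-move of $P$ preserves its type and applies completely positive maps on $\Sigma_P$ with trace non-increasing sum. It thus commutes with linear maps on the other qubits, and $\env(D/s)\sqsubseteq\env(D)$ in the L\"owner order.
\item[(F2)] An input or output leaves the weight unchanged. It adds a received qubit to the type and removes a sent one.
\item[(F3)] A process mentions finitely many tags, channels and operators. The processes that it reaches by $\tau$-moves have finitely many possible outputs in total.
\end{itemize}

\subsection{Bisimulations}

Consider a transition system with a distinguished label $\bullet$. Let $\Rightarrow$ be the reflexive and transitive closure of $\xrightarrow{\bullet}$. Write $y\xrightarrow{(l)}y'$ if either $y\xrightarrow{l}y'$, or $l=\bullet$ and $y=y'$.

Let $m\in\{\st,\br,\wk\}$ be a \emph{mode}. A symmetric relation $\mathcal R$ is an \emph{$m$-bisimulation} if, whenever $x\mathrel{\mathcal R}y$, each \emph{challenge} $x\xrightarrow{l}x'$ has a \emph{reply} ending in some $y'$ with $x'\mathrel{\mathcal R}y'$. The reply must have the form
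\[
\st:\ y\xrightarrow{l}y';\qquad
\br:\ y\Rightarrow y_1\xrightarrow{(l)}y'\text{ with }x\mathrel{\mathcal R}y_1;\qquad
\wk:\ y\Rightarrow\xrightarrow{(l)}\Rightarrow y'.
\]
The middle clause is the semi-branching presentation of branching bisimilarity~\cite{vgw}. Each clause implies the next.

\section{Contextual Equivalences with Hidden Tags}\label{sec:sat}

Fix a set $\Hid\subseteq\Tag$ of \emph{hidden} tags, and call the others \emph{visible}. To have fresh names available, we assume that each of the two classes is empty or infinite.

The \emph{colour} $\kappa(t)$ of a tag is $\bullet$ if $t$ is hidden, and $t$ otherwise. For pairs we put $\kappa(t,u)=(\kappa(t),\kappa(u))$, identifying $(\bullet,\bullet)$ with $\bullet$. Distributions form a transition system with moves $D\xrightarrow{\kappa(s)}D/s$.

A process $R$ is \emph{compatible} with $D$ if it shares no tags and no owned qubits with $D$. In that case $D\parallel R$ is formed summand by summand.

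\begin{definition}[Saturated Bisimilarity]
The relation $\sim_m$ is the largest $m$-bisimulation on equally typed distributions such that $D\sim_mE$ implies both $|D|=|E|$ and $D\parallel R\sim_mE\parallel R$ for every $R$ compatible with $D$ and $E$.
\end{definition}

In~\cite{source}, saturated bisimilarity is defined on distributions of configurations. The map $\sum_ip_i\langle\rho_i,P_i\rangle\mapsto\sum_ip_i\rho_i\cdot P_i$ is surjective, commutes with moves and contexts, and preserves types, tags and mass. Bisimulations transfer along it in both directions, so the two presentations agree.

For $\Hid=\emptyset$, all three modes give the scheduled saturated bisimilarity of~\cite{source}, which is closed under contexts by associativity of $\parallel$. For $\Hid=\Tag$ we obtain the angelic equivalences.

\section{Labelled Bisimilarities and Their Decidability}\label{sec:lab}

\subsection{Table Semantics}

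Let $\psi_1,\dots,\psi_4$ be the qubit states $|0\rangle,|1\rangle,|+\rangle,|i\rangle$. Their projectors $\pi_1,\dots,\pi_4$ form a basis of the $2\times2$ matrices. Hence the sixteen maps $\rho\mapsto\tr(\pi_j\rho)\pi_k$ form a basis of the linear maps on these matrices.

\begin{definition}[Probe]
A \emph{probe} $a$ is an output action, a classical input action, or a triple $(c?q,j,k)$ with $q$ a qubit and $1\le j,k\le4$. Let $\mu_a$ be its action. Let $K_a$ be $|\psi_k\rangle\langle\psi_j|$ acting on $q$ in the last case, and the identity otherwise. We put
\[
D/t{:}a=(K_aDK_a^\dagger)/t{:}\mu_a .
\]
\end{definition}

A \emph{history} $h$ is a finite sequence of probes. For $\Gamma\subseteq\Sigma$, let $\Gamma_h$ be obtained from $\Gamma$ by adding the qubits received and removing those sent along $h$, in order.

\begin{definition}[Table]
A \emph{table} with \emph{root} $\Gamma$ is a finitely supported map $F$ from histories to distributions, where $F(h)$ has type $\Gamma_h$. For every scheduler $s$, tag $t$ and finite set $A$ of probes, it has the moves
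\[
F\xrightarrow{\kappa(s)}F/s,\qquad F\xrightarrow{\langle\kappa(t),A\rangle}F/t{:}A .
\]
Here $(F/s)(h)=F(h)/s$, and $(F/t{:}A)(ha)=F(h)/t{:}a$ for $a\in A$. All other entries of $F/t{:}A$ are zero. The table $\widehat D$ holds $D$ at the empty history and is zero elsewhere.
\end{definition}

A single move acts on all entries with the same scheduler. In Example~\ref{ex:naive}, $Q$ reaches a table supported on $\{c!0\,a!0,\ c!1\,a!1\}$ when both values are probed on both channels. Under these probes $P$ reaches no such table.

\subsection{Full Abstraction}

\begin{definition}[Table Bisimilarity]
The relation $\approx_m$ is the largest $m$-bisimulation on tables with equal roots such that $F\approx_mG$ implies $\env(F(h))=\env(G(h))$ for all $h$.
\end{definition}

\begin{theorem}[Full Abstraction]\label{thm:fa}
For every choice of $\Hid$, every mode $m$, and all equally typed distributions $D$ and $E$,
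\[
D\sim_mE\quad\text{if and only if}\quad\widehat D\approx_m\widehat E .
\]
The same holds if the contexts defining $\sim_m$ are required to be recursion-free.
\end{theorem}
\begin{proof}[Proof sketch]
The state of a process in any context is a linear function of its table, so a reply between tables yields a reply in every context. Conversely, a finite observer can store a table, extend it by one round of probes, and pass it to the next observer. Biased coins force both sides to run these observers in step. See Appendix~\ref{app:fa}.
\end{proof}

Schedulers that use local classical information are covered as well. Let $\Pi=(f_t)_{t\in T}$ be a family of functions from closed processes to schedulers, indexed by a set $T$ of tags. Each $f_t$ may inspect the whole term, including stored inputs and measurement outcomes. Add a process $\Pi[P]$, with tag set $T$, whose only moves are
\[
(\rho\cdot\Pi[P])/t{:}\mu=\Pi\big[(\rho\cdot P)/f_t(P){:}\mu\big]\qquad(t\in T).
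\]
The set $T$ may be infinite, provided that it has smaller cardinality than each non-empty class of tags.

\begin{corollary}\label{cor:policy}
Theorem~\ref{thm:fa} also holds when processes and contexts may have parallel components of the form $\Pi[P]$.
\end{corollary}
\begin{proof}
Appendix~\ref{app:fa} uses only determinism, the parallel rules and (F1)--(F3) about these components, which can be left opaque. All these properties hold for $\Pi[P]$, except finiteness of the tag set. That property serves only to choose fresh tags, which the cardinality assumption allows.
\end{proof}

\subsection{Deciding Equivalence}

An instance consists of two equally typed distributions, with their hidden tags marked. Numerals are in binary. Matrix entries belong to a fixed number field that contains $i$ and $\sqrt2$ and is closed under conjugation. Operations are given by Kraus matrices, and weights by matrices or tensor products of matrices. Classical inputs may range over all of $\mathbb N$.

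A process has \emph{finite control} if $\parallel$ and restriction do not occur in the bodies of its equations. It is \emph{convergent} if no reachable process has an infinite sequence of $\tau$-moves of colour $\bullet$. In this definition every measurement outcome is regarded as possible.

\begin{theorem}[Complexity]\label{thm:cx}
If $\Hid\ne\emptyset$, deciding $\sim_m$ is complete for the following classes.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & recursion-free & convergent finite control & finite control\\
\midrule
strong & PSPACE & Ackermann & Ackermann\\
branching & PSPACE & Ackermann & $\Sigma^1_1$\\
weak & PSPACE & Ackermann & $\Sigma^1_1$\\
\bottomrule
\end{tabular}
\end{center}
If $\Hid=\emptyset$, the problem for finite control is PSPACE-complete. All lower bounds hold without qubits.
\end{theorem}

Here Ackermann is the class $\mathbf F_\omega$ of~\cite{schmitz}, with primitive recursive reductions.

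\begin{proof}[Proof sketch]
When replies have bounded length, equivalence of two tables depends only on the subspace spanned by their pairs of entries. The subspaces that survive $n$ rounds form a downward closed set with finitely many maximal elements, and these sets stabilise. For the lower bounds, we store a counter $n$ as a Boolean that is true with probability $2^{-n}$. See Appendices~\ref{app:upper} and~\ref{app:lower}.
\end{proof}

The proof also handles the comparison of protocols on all initial states, another question raised in~\cite{source}.

\begin{corollary}\label{cor:all}
In each decidable case of Theorem~\ref{thm:cx}, the same upper bound holds for deciding whether $\rho\cdot P\sim_m\rho\cdot Q$ for every density operator $\rho$.
\end{corollary}

\section{Two Protocols Revisited}\label{sec:real}

We use the encodings $\mathsf{Tel}$ and $\mathsf{SDC}$ of~\cite{source} and the executions computed there. The specifications no longer need padding with silent steps.

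\begin{example}[Teleportation]
Hide all tags, and let $\mathsf{Spec}=t{:}\mathrm{SWAP}(q_0,q_2).\,t{:}\mathit{out}!q_2.\,\nil_{q_0,q_1}$. Let $\rho$ consist of a Bell pair on $q_1,q_2$ and any state on the remaining qubits. Then $\rho\cdot\mathsf{Tel}\sim_{\br}\rho\cdot\mathsf{Spec}$.

Indeed, until the output is enabled, each side has exactly one non-zero move, which is silent and preserves the environment. Relate every table before the output on one side to every such table on the other. Relate also the two tables after the output, whose environments agree, and the two zero tables. This gives a branching bisimulation.
\end{example}

\begin{example}[Superdense Coding]
The tags $t_0,\dots,t_3$ of $\mathsf{SDC}$ name Alice's message, while $t$ marks all other steps. Keep the former visible and hide $t$. Applying the preceding argument after each $t_n$ shows that, on a Bell pair, $\mathsf{SDC}$ is branching bisimilar to $\sum_{n=0}^3t_n{:}\tau.\,t{:}\mathit{out}!n.\,\nil_{q_0,q_1}$.
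\end{example}

\section{Related Works}\label{sec:rel}

\subsection{Equivalences and Schedulers}

The closest work is~\cite{source}, which extends~\cite{aplas} and builds on~\cite{popl}. The calculus, the quantum distributions and the demonic equivalence all come from it. Tagged scheduling and demonic bisimulation originate in~\cite{cp,cnp}.

For qCCS, Deng and Feng~\cite{df} characterise a weak contextual equivalence by open bisimulation. Feng, Deng and Ying~\cite{fdy} remove the closure under superoperators for processes without quantum input. Both works leave non-determinism unconstrained, so their equivalences differ from those studied here. Yasuda, Kubota and Kakutani~\cite{ykk} consider observational equivalences for qCCS with schedulers.

Classical bisimilarities on distributions are studied in~\cite{hkk,fsz,late}. The last two works obtain compositionality by restricting schedulers.

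\subsection{Proof Techniques}

Probes are an instance of process tomography~\cite{cn}, and the linear description of an interaction underlies quantum combs~\cite{combs}. Linear algebra decides equivalence of weighted automata~\cite{tzeng,kiefer} and of quantum Mealy machines~\cite{wly}. There both sides read the same word, whereas angelic equivalence alternates universal and existential choices.

For unbounded data we rely on the finite length theorem of Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{bfkm}. Descending chains and reset counter machines also give the Ackermann bounds for polynomial automata~\cite{bdsw}. Our disjunction and guessing gadgets adapt the defender's forcing technique of Jan\v car and Srba~\cite{js}.

\section{Conclusion}\label{sec:conc}

Full abstraction for lqCCS extends from the strong demonic equivalence to angelic, branching and weak equivalences, once the labelled semantics follows all histories together. The extension holds even in cases where the equivalence is undecidable.

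\paragraph{Future Work}
Our schedulers are deterministic. A randomised scheduler could imitate the coins of our observer, so that case needs another completeness argument. We have also not treated expressions with arithmetic, nor decision procedures for the operator $\Pi[\cdot]$.

\appendix

\section{Proofs about Full Abstraction}\label{app:fa}

Both $\sim_m$ and $\approx_m$ are invariant under permutations of tags that preserve $\Hid$. We normalise processes using associativity of $\parallel$, the law $P\parallel\nil=P$, and evaluation of closed expressions and of conditionals with closed guards. Normalisation commutes with moves and contexts, and preserves types and environments. It may erase tags, but erased tags can first be permuted away from those of any given context. It therefore preserves and reflects both bisimilarities.

\subsection{Soundness}

Fix a root $\Gamma$. A \emph{frame} is a finite family $\Phi=(h_i,\mathcal L_i,R_i)_i$ such that:
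\begin{itemize}
\item $h_i$ is a history;
\item $\mathcal L_i$ is a linear map, not necessarily positive, on the operators of the qubits outside $\Gamma_{h_i}$;
\item $R_i$ is a process with $\Sigma_{R_i}\cap\Gamma_{h_i}=\emptyset$, and $\Sigma_{R_i}\cup\Gamma_{h_i}$ is independent of $i$.
\end{itemize}
Allowing arbitrary matrices as weights, we put
\[
\Phi(F)=\sum_i\mathcal L_i(F(h_i))\parallel R_i .
\]

\begin{lemma}\label{lem:sound}
If $\widehat D\approx_m\widehat E$ then $D\sim_mE$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ consist of the pairs of distributions $(\Phi(F),\Phi(G))$ such that $F\approx_mG$ and no tag of $\Phi$ occurs in $F$ or $G$. The frame $(\varepsilon,\mathrm{id},\nil)$, with $\varepsilon$ the empty history, gives $D\mathrel{\mathcal R}E$. Take a pair in $\mathcal R$, and let $T$ be the set of tags of $\Phi$.

\emph{Mass.} We have $|\Phi(F)|=\sum_i\tr\mathcal L_i(\env(F(h_i)))=|\Phi(G)|$.

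\emph{Contexts.} There is nothing to prove if the pair is zero. Otherwise let $R$ be compatible with it. In $\Phi$, $F$ and $G$, swap each tag of $R$ with a fresh tag of the same class. This leaves $\Phi(F)$ and $\Phi(G)$ unchanged, so we may assume that no tag of $R$ occurs in $\Phi$, $F$ or $G$. Replacing each $R_i$ by $R_i\parallel R$ gives a frame for the composed pair.

\emph{Moves.} Consider a challenge $\Phi(F)/s$. Whenever we use a reply from $G$ below, the corresponding challenge has no tag in $T$. We may then assume that the reply has no tag in $T$ either. Indeed, its visible tags are those of the challenge. A hidden tag from $T$ does not occur in $G$, so it can be replaced by a fresh hidden tag with the same effect. There are three cases.

(1) No tag of $s$ is in $T$. By (F1), $\Phi(F')/s'=\Phi(F'/s')$ for every such scheduler $s'$ and every reduct $F'$ of $F$ or $G$. Apply $\Phi$ to a reply to $F\xrightarrow{\kappa(s)}F/s$.

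(2) The first, or only, tag of $s$ is in $T$. Then only the $R_i$ can move. Write $(\rho\cdot R_i)/s=\sum_k\mathcal E_{ik}(\rho)\cdot R_{ik}$, and put $\Phi'=(h_i,\mathcal E_{ik}\circ\mathcal L_i,R_{ik})_{i,k}$. Then $\Phi(F)/s=\Phi'(F)$ and $\Phi(G)/s=\Phi'(G)$, so $s$ itself is a reply.

(3) We have $s=(t,u)$ with $t\notin T$ and $u\in T$. Only synchronisations between the two components are possible. Let $A$ contain all outputs of reducts of $F$ and $G$, and all probes whose action complements an output of some $R_i$. By (F3), $A$ is finite.

Define a frame $\Phi'$ with a member $(h_ia,\mathcal L_{ia},R_{ia})$ whenever $a\in A$ and $R_i$ moves to $R_{ia}$ under $u$ by the action complementary to $\mu_a$. We omit outputs of qubits outside $\Gamma_{h_i}$, which contribute zero. If $a$ is not a quantum input, $\mathcal L_{ia}$ is $\mathcal L_i$, extended by the identity on the sent qubit if there is one. For an input $c?q$, the maps $\mathcal L_{ia}$ are defined by expanding $\mathcal L_i$ in the basis of sixteen maps on $q$:
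\[
\mathcal L_i(\rho)=\sum_{a=(c?q,j,k)}\mathcal L_{ia}(K_a\rho K_a^\dagger),
\]
where no $\mathcal L_{ia}$ acts on $q$. By (F2),
\[
\Phi(F')/(t',u)=\Phi'(F'/t'{:}A)
\]
for every $t'\notin T$ and every reduct $F'$ of $F$ or $G$.

Take a reply to $F\xrightarrow{\langle\kappa(t),A\rangle}F/t{:}A$. Apply $\Phi$ to the tables before its probing move, and $\Phi'$ to those after it. Since $\kappa(t')=\kappa(t)$ implies $\kappa(t',u)=\kappa(t,u)$, the result is a reply to $s$.

In the branching mode, the intermediate pair in cases (1) and (3) belongs to $\mathcal R$ through $\Phi$. Hence $\mathcal R\subseteq{\sim_m}$.
\end{proof}

\subsection{Storing and Observing a Table}

Let $\Sigma=\{q_1,\dots,q_n\}$, and fix an injective coding $h\mapsto\#h\in\mathbb N$ of histories. A \emph{port} $p=(u,d,e)$ consists of a tag, a channel for numbers and a channel for qubits. Define
\[
W^p_h=u{:}d!\#h.\,\alpha_1\cdots\alpha_n.\,\nil,\qquad
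\langle F\rangle_p=\sum_hF(h)\parallel W^p_h,
\]
where $\alpha_i$ is $u{:}e!q_i$ if $q_i\notin\Gamma_h$, and $u{:}d!0$ otherwise. Thus $W^p_h$ hands over the history and the environment in exactly $n+1$ steps.

For tables with equal roots, write $F\mathrel{\mathcal S}G$ if
\begin{equation}\label{eq:store}
X:=\lambda\langle F\rangle_p+J\ \sim_m\ \lambda\langle G\rangle_p+J'=:Y
\end{equation}
for some $\lambda>0$, some port $p=(u,d,e)$ whose components occur in neither table, and some distributions $J,J'$ in which $d$ does not occur. The entries of $F$ cannot communicate with $W^p_h$. Hence for every scheduler $s$,
\begin{equation}\label{eq:silent}
(\lambda\langle F\rangle_p+J)/s=\lambda\langle F/s\rangle_p+J/s .
\end{equation}

Fix a pair as in~\eqref{eq:store} and a finite set $A$ of probes. Let $B$ be the union of the supports of $F$ and $G$, and assume $B\ne\emptyset$. Choose fresh ports $p_0,p_1$, with number channels $d_0,d_1$. Choose also fresh tags $o,z_0,z_1,z_2$, all visible unless $\Hid=\Tag$. An \emph{alarm} is a process
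\[
\mathsf{Al}(z,\theta)=z{:}\Coin_\theta(x).\,\ite{x=0}{z{:}\tau.\nil_{\tilde y}}{\nil_{\tilde y}},
\]
where $\tilde y$ lists the qubits currently held.

We define a recursion-free observer $U$ of empty type. Using the tag $o$, it receives a code on $d$ and branches on $h\in B$. It then performs the $n$ inputs complementary to the rest of $W^p_h$, again with tag $o$. It now holds the qubits $\Sigma\setminus\Gamma_h$, and we refer to them by name instead of by the variables that received them.

Next, $U$ offers a choice between $\mathsf{Al}(z_0,\theta_0)$ and a measurement with tag $o$. The operators $M$ of this measurement and their continuations $C_{h,M}$ are listed below, with repeated operators counted as different outcomes.
\begin{center}
\begin{tabular}{lll}
\toprule
one outcome for & $M$ & $C_{h,M}$\\
\midrule
doing nothing & $\sqrt\eta\,I$ & $W^{p_0}_h$\\
each $a\in A$ with $\mu_a=c?v$ & $\sqrt\eta\,K_a$ & $o{:}c!v.\,W^{p_1}_{ha}$\\
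each $a\in A$ with $\mu_a=c!v$ & $\sqrt\eta\,I$ & $o{:}c?x.\,\ite{x=v}{W^{p_1}_{ha}}{\nil_{\tilde y}}$\\
each product projector $\pi$ & $\sqrt\eta\,\pi$ & $\mathsf{Al}(z_1,\theta_1)+\mathsf{Al}(z_2,\theta_{h,\pi})$\\
the remainder & $M_h$ & $\nil_{\tilde y}$\\
\bottomrule
\end{tabular}
\end{center}
Here $\pi$ ranges over the tensor products of $\pi_1,\dots,\pi_4$ on $\Sigma\setminus\Gamma_h$. We omit probes that receive a qubit in $\Gamma_h$ or send one outside it, since they give zero. The number $\eta>0$ is independent of $h$. It is small enough that the operators in the first four rows satisfy $\sum M^\dagger M\sqsubseteq I$, and $M_h=(I-\sum M^\dagger M)^{1/2}$.

It remains to choose the biases. Let $\mathbb K\subseteq\mathbb C$ be a countable field closed under conjugation. We require it to contain $\lambda$ and all entries of the weights and operators in $F,G,J,J'$ and in these measurements. Choose $\theta_0,\theta_1$ and the $\theta_{h,\pi}$ in $(0,1)$ so that, together with $1$, they are linearly independent over $\mathbb K$. Put
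\[
S_0=\mathbb K\theta_0,\qquad S_1=\mathbb K\theta_1,\qquad S_2=\sum_{h,\pi}\mathbb K\theta_{h,\pi}.
\]

Call a scheduler \emph{foreign} if it contains none of $o,z_0,z_1,z_2$. For a reduct $G'$ of $F$ or $G$, let
\[
\Arm(G')=\lambda\sum_{h\in B}\sum_M\big(MG'(h)M^\dagger\big)\parallel C_{h,M}.
\]
Reading the rows of the measurement gives
\begin{align}
\Arm(G')&=\lambda\eta\langle G'\rangle_{p_0}+J_0,\label{eq:idle}\\
\Arm(G')/s&=\Arm(G'/s)&&\text{for foreign }s,\label{eq:foreign}\\
\Arm(G')/(t,o)&=\lambda\eta\langle G'/t{:}A\rangle_{p_1}+J_1&&\text{for every tag }t.\label{eq:probe}
\end{align}
The distribution $J_0$ collects all rows but the first, so $d_0$ does not occur in it. The distribution $J_1$ collects the failed tests $x=v$, so $d_1$ does not occur in it.

A \emph{run} is a sequence of schedulers that takes $Y\parallel U$ to a non-zero distribution. By freshness, its non-foreign schedulers form a prefix of one of the sequences
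\[
(u,o)^{n+1}z_0z_0,\qquad(u,o)^{n+1}o\,z_1z_1,\qquad(u,o)^{n+1}o\,z_2z_2,\qquad(u,o)^{n+1}o\,(t,o).
\]
The run is \emph{armed} if they are exactly $(u,o)^{n+1}o$. It is \emph{complete} if they form the whole of the last sequence, for some $t$.

The first $(u,o)$ eliminates the reduct of $J'$, which does not contain $d$. By (F1), foreign moves commute with the operations of $U$ on the qubits it holds. An armed run therefore ends in $\Arm(G')$, where $G'$ results from applying its foreign schedulers to $G$. The same definitions and remarks apply to $X\parallel U$ and $F$.

Say that a distribution \emph{rings $i$} if it has a reduct with mass in $S_i\setminus\{0\}$. Distributions related by $\sim_m$ have the same set of masses of reducts, so they ring the same indices.

\begin{lemma}\label{lem:alarm}
A run is armed if and only if its result rings $1$ and $2$ but not $0$. A run extending an armed run is complete if and only if its result rings nothing.
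\end{lemma}
\begin{proof}
If no alarm tag is used twice, the final mass is in $\mathbb K$. Indeed, after a single use both outcomes of the coin survive and their probabilities add up to $1$. If $z_i$ is used twice, the final mass is in $S_i$. The sum $\mathbb K+S_0+S_1+S_2$ is direct. Hence the result of a run rings $i$ exactly when the run has an extension, possibly trivial, that uses $z_i$ twice.

An armed run ends in $\Arm(G')$ with $G'\ne0$. The projectors $\pi$ span all operators, so some branch in the fourth row is non-zero. The result thus rings $1$ and $2$, while $z_0$ is no longer available.

Conversely, suppose that the result rings $1$ and $2$. The non-foreign schedulers then form a prefix of $(u,o)^{n+1}o$. If this prefix is proper, take an extension that uses $z_1$, cut it just before the scheduler $o$, and append $z_0z_0$. This shows that the result rings $0$.

Finally, a complete run has no extension that uses an alarm. Any other extension of an armed run is either armed or has started an alarm, and in both cases its result rings.
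\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:env}
If $F\mathrel{\mathcal S}G$ then $\env(F(h))=\env(G(h))$ for all $h$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove $\env(F(h))\sqsubseteq\env(G(h))$, and we may assume $F\ne0$. Take $U$ for $A=\emptyset$. The sequence $(u,o)^{n+1}o\,z_2z_2$ takes $X\parallel U$ to a distribution of mass
\[
\lambda\eta\sum_{h,\pi}\theta_{h,\pi}\tr\big(\pi\env(F(h))\big)\in S_2\setminus\{0\}.
\]
Some run of $Y\parallel U$ ends with the same mass. It must use $z_2$ twice, so its mass is given by the same formula with a reduct $G'$ of $G$ in place of $F$. By linear independence, the coefficients of each $\theta_{h,\pi}$ agree. Since the $\pi$ span all operators, $\env(F(h))=\env(G'(h))$. Finally, $\env(G'(h))\sqsubseteq\env(G(h))$ by (F1).
\end{proof}

\begin{lemma}\label{lem:bisim}
The relation $\mathcal S$ is an $m$-bisimulation.
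\end{lemma}
\begin{proof}
Let $F\mathrel{\mathcal S}G$. By~\eqref{eq:silent}, a reply to $X/s$ gives a reply to $F/s$, including the intermediate pair in the branching mode.

Consider a challenge $F/t{:}A$. If $F=0$, then $G=0$ by Lemma~\ref{lem:env} and the same move is a reply. Otherwise construct $U$ for $A$, with fresh tags different from $t$. We have $X\parallel U\sim_mY\parallel U$.

First play $(u,o)^{n+1}o$ from $X\parallel U$, reaching $\Arm(F)\ne0$. By Lemma~\ref{lem:alarm}, the replies form an armed run. We obtain $\Arm(F)\sim_m\Arm(G_0)$ for a reduct $G_0$ of $G$. All foreign schedulers of this run have colour $\bullet$. This is trivial if $\Hid=\Tag$, and otherwise each move that matches the colour of a challenge contains $o$. Thus $G\Rightarrow G_0$. In the strong mode the run has only $n+2$ moves, so $G_0=G$.

Now play $(t,o)$ from $\Arm(F)$, and let $X'$ be the result. We claim that, unless $\Hid=\Tag$ and $X'=0$, the reply has the form
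\begin{equation}\label{eq:reply}
\Arm(G_0)\Rightarrow\Arm(G_1)\longrightarrow\Arm(G_1)/(t',o)\Rightarrow Y',
\end{equation}
with $G_0\Rightarrow G_1$ and $\kappa(t')=\kappa(t)$. In the strong mode both silent sequences are empty. In the branching mode the last one is empty and $\Arm(F)\sim_m\Arm(G_1)$.

If $\Hid\ne\Tag$, the tags $o,z_0,z_1,z_2$ are visible. Every move of colour $\bullet$ is then foreign, and the move of colour $\kappa(t,o)$ has the form $(t',o)$. The claim follows from~\eqref{eq:foreign}.

If $\Hid=\Tag$ and $X'\ne0$, then $X'$ rings nothing. By Lemma~\ref{lem:alarm} the reply completes the run, so it consists of one move $(t',o)$ and foreign moves. In the branching mode its intermediate state is bisimilar to $\Arm(F)$. The run up to that state is therefore armed, and $(t',o)$ is the last move. This proves the claim.

By~\eqref{eq:probe} and~\eqref{eq:silent}, the reply~\eqref{eq:reply} yields
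\[
G\Rightarrow G_1\xrightarrow{\langle\kappa(t),A\rangle}G_1/t'{:}A\Rightarrow G',
\]
with silent sequences only where the mode allows them. The pair $X'\sim_mY'$ witnesses $F/t{:}A\mathrel{\mathcal S}G'$ through the port $p_1$. In the branching mode, \eqref{eq:idle} gives $F\mathrel{\mathcal S}G_1$ through $p_0$.

In the remaining case, $\Hid=\Tag$ and $F/t{:}A=0$. Reply with $G/t'{:}A=0$ for a fresh tag $t'$, and note that $0\mathrel{\mathcal S}0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
Lemma~\ref{lem:sound} gives one direction, for arbitrary contexts. If $D\sim_mE$, composing both sides with $W^p_\varepsilon$ for a fresh port gives $\widehat D\mathrel{\mathcal S}\widehat E$. Lemmas~\ref{lem:env} and~\ref{lem:bisim} give $\mathcal S\subseteq{\approx_m}$. This direction uses only recursion-free contexts.
\end{proof}

\section{Proofs about Upper Bounds}\label{app:upper}

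Tables over the input field are finite objects with computable moves and environments. The existence of a table bisimulation containing a given pair is therefore a $\Sigma^1_1$ statement. By Theorem~\ref{thm:fa}, this gives the $\Sigma^1_1$ upper bounds.

For the other bounds, fix a finite-control instance $D,E$ of size $N$. Assume that it is convergent or that $m=\st$. Let $\nu$ be its largest numeral or measurement outcome.

A reachable process is obtained from an initial one by replacing subterms with instances of subterms of the input. It thus has polynomial size, counting each value as one symbol. Silent moves introduce no new number above $\nu$, so each process reaches at most exponentially many others silently. In the convergent case there is therefore an exponential bound $b$ such that any $b$ consecutive moves of colour $\bullet$ give zero. Without recursion we can take $b=N+1$.

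\subsection{A Finitely Branching Game}

Let $T$ consist of the tags of the instance, together with one fresh hidden tag if $\Hid\ne\emptyset$. A \emph{plan} $w$ is a word whose letters are schedulers over $T$ and barred tags $\bar t$ with $t\in T$.

Given a history $h$ with one probe for each barred letter of $w$, define $D/(w,h)$ by performing the letters in order. A scheduler $s$ acts as $/s$, and $\bar t$ acts as $/t{:}a$ for the next probe $a$ of $h$.

Let $\mathcal P_0$ be the set of pairs $(w,w')$ of plans with equally many barred letters such that
\[
\env(D/(w,h))=\env(E/(w',h))\quad\text{for all }h .
\]
Consider the $m$-bisimulation game in which a move appends a letter to a plan. The letter $s$ has label $\kappa(s)$, and $\bar t$ has the non-silent label $\langle\kappa(t)\rangle$. Limit each silent sequence in a reply to length $b$. The transfer condition for a relation $\mathcal P$ at $(w,w')$ is then a fixed finite formula
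\begin{equation}\label{eq:game}
\bigwedge_i\bigvee_j\bigwedge_k\ (w\,w_{ijk},\,w'w'_{ijk})\in\mathcal P .
\end{equation}
Here $i$ ranges over challenges on either side, $j$ over replies, and $k$ over at most two pairs. The ranges of $i$ and $j$ have size at most some $r$ that is elementary in $N$.

Let $\mathcal P_{n+1}$ consist of the pairs in $\mathcal P_0$ that satisfy~\eqref{eq:game} for $\mathcal P_n$. Let $\mathcal P_\infty$ be the greatest fixed point of this operation.

\begin{lemma}\label{lem:plans}
We have $D\sim_mE$ if and only if $(\varepsilon,\varepsilon)\in\mathcal P_\infty$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:fa} we may work with tables. A challenge with a visible tag outside $T$ gives zero on both sides. All hidden tags absent from the instance act alike. A silent sequence longer than $b$ gives zero, as does its prefix of length $b$. The restrictions on plans therefore lose no relevant challenge or reply.

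For a finite set $B$ of histories, let $D_{w,B}$ be the table $h\mapsto D/(w,h)$ restricted to $B$. The pairs $(D_{w,B},E_{w',B})$ with $(w,w')\in\mathcal P_\infty$, and their converses, form an $m$-bisimulation that preserves environments. Indeed, $D_{w,B}/s=D_{ws,B}$ and $D_{w,B}/t{:}A=D_{w\bar t,BA}$.

Conversely, let $A_1\subseteq A_2\subseteq\cdots$ be finite sets exhausting the probes. Relate two plans with $j$ barred letters each if $D_{w,A_n^j}\approx_mE_{w',A_n^j}$ for infinitely many $n$. Such pairs lie in $\mathcal P_0$, since each history of length $j$ eventually belongs to $A_n^j$. Given a challenge, play it in each of these pairs of tables, using $A_n$ for a barred letter. There are finitely many replies, so one of them works for infinitely many $n$. The relation thus satisfies~\eqref{eq:game}.
\end{proof}

Expressions can only compare numbers. The semantics therefore extends to the values $\{0,\dots,\nu\}\cup\mathbb Q_{>\nu}$, and it commutes with the order automorphisms of $\mathbb Q_{>\nu}$. Any history of length $j$ is mapped by such an automorphism to one with numbers in $\{0,\dots,\nu+j\}$. Consequently the extension does not change $\mathcal P_0$, and membership in $\mathcal P_0$ can be tested on finitely many histories.

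\begin{lemma}
For recursion-free instances, $\sim_m$ is in PSPACE.
\end{lemma}
\begin{proof}
For plans of polynomial length, each relevant history has polynomial bit size. Each entry of its environment is a sum of exponentially many products of polynomially many field elements. The sum ranges over branches, Kraus indices and basis indices. Using a common denominator, it can be computed in polynomial space. Hence $\mathcal P_0$ can be tested in polynomial space.

Evaluate $\mathcal P_\infty$ recursively by~\eqref{eq:game}. A conjunct with $w_{ijk}=w'_{ijk}=\varepsilon$ refers to the current pair, and can be set to true in a greatest fixed point. Every other conjunct increases the total length of the plans. A plan longer than $N$ gives zero. A pair containing such a plan is in $\mathcal P_\infty$ exactly when it is in $\mathcal P_0$, since both sides are then zero. The recursion thus has polynomial depth.
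\end{proof}

\subsection{Stabilisation}

Call a subspace \emph{equivariant} if it is invariant under the order automorphisms. Its \emph{length} is the largest number of strict inclusions in a chain of its equivariant subspaces.

\begin{fact}[{\cite[Section 4]{bfkm}}]\label{fact:length}
Over any field, let $\ell_k$ be the length of the vector space whose basis is the set of $k$-element subsets of $(\mathbb Q,<)$. Then $\ell_k\le1+k\ell_{k-1}$, and hence $\ell_k\le(k+1)!$. Length is additive on direct sums.
\end{fact}

Let $V$ be the space of finite sums $\sum_i\rho_i\cdot P_i$, with arbitrary complex matrices $\rho_i$ and with $P_i$ reachable from $D$ or $E$ over the extended values. Matrix units and processes give a basis of $V\oplus V$ with exponentially many orbits. Each orbit is isomorphic to the set of $k$-element subsets of $\mathbb Q$ for a polynomially bounded $k$. By Fact~\ref{fact:length}, the length of $V\oplus V$ has a computable bound $\ell=2^{\mathrm{poly}(N)}$.

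\begin{lemma}\label{lem:stab}
There is a computable $n$, bounded by Ackermann's function at an argument elementary in $N$, such that $\mathcal P_\infty=\mathcal P_n$. If $\Hid=\emptyset$, one can take $n=\ell$.
\end{lemma}
\begin{proof}
For an equivariant subspace $L\subseteq V\oplus V$, let $\post_{w,w'}(L)$ be the span of all $(x/(w,h),y/(w',h))$ with $(x,y)\in L$ and $h$ a history. This subspace is equivariant, and the operators $\post$ compose by concatenation of plans.

Let $Z_0$ be the subspace of pairs with equal environments, computed separately for each type. Define sets of equivariant subspaces by
\[
\mathcal D_0=\{L:L\subseteq Z_0\},\qquad
\mathcal D_{n+1}=\Big\{L\in\mathcal D_0:\bigwedge_i\bigvee_j\bigwedge_k\post_{w_{ijk},w'_{ijk}}(L)\in\mathcal D_n\Big\}.
\]
These sets are downward closed and decrease with $n$. The span $L_0$ of $(D,E)$ is equivariant, as it mentions no number above $\nu$. By induction,
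\[
(w,w')\in\mathcal P_n\iff\post_{w,w'}(L_0)\in\mathcal D_n .
\]
It suffices to bound the first $n$ with $\mathcal D_{n+1}=\mathcal D_n$.

For equivariant $Z$, the condition $\post_{w,w'}(L)\subseteq Z$ says that $L$ lies in one equivariant subspace, namely the intersection over $h$ of the preimages of $Z$. If $\mathcal D_n$ has $g_n$ maximal elements, distributing conjunctions over disjunctions gives $g_{n+1}\le(rg_n^2)^r$. Hence $g_n\le g(n)$ for a function $g$ elementary in $n$ and $N$.

If $\Hid=\emptyset$, each challenge has one reply, so $g_n=1$ for all $n$. The unique maximal element can decrease at most $\ell$ times.

In general, let $x_n\in\mathbb N^{\ell+1}$ count the maximal elements of $\mathcal D_n$ of length $\ell,\ell-1,\dots,0$. Suppose $\mathcal D_{n+1}\ne\mathcal D_n$. Then some maximal element disappears, and each new one lies strictly below one that disappeared. Thus $x_{n+1}$ is lexicographically smaller than $x_n$.

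Put $f_0(n)=n+1$, and let $f_{j+1}(n)$ be the result of applying $f_j$ to $n$ exactly $g(n)+1$ times. We claim that, if the sequence decreases strictly up to index $f_j(n)$, its prefix of length $\ell+1-j$ decreases between indices $n$ and $f_j(n)$. This is clear for $j=0$. For the inductive step, that prefix decreases $g(n)+1$ times between $n$ and $f_{j+1}(n)$. Its last coordinate starts at most at $g(n)$, so the next shorter prefix must decrease.

The empty prefix cannot decrease, so the sequence stabilises by index $f_{\ell+1}(0)$. This number is obtained by $\ell+1$ nested iterations with elementary counts, which gives the stated bound.
\end{proof}

Membership of $(\varepsilon,\varepsilon)$ in $\mathcal P_n$ can be tested by exhaustive search, in time elementary in $n$ and $N$. Lemmas~\ref{lem:plans} and~\ref{lem:stab} therefore give the Ackermann upper bounds.

If $\Hid=\emptyset$, equivalence means that the environments agree after every word of schedulers and tagged probes. Words of length at most $\ell$ suffice, so numbers can be restricted to $\{0,\dots,\nu+\ell\}$. Regard the input field as a rational vector space. Each rational coordinate of the difference of environments is then computed by a $\mathbb Q$-weighted automaton of exponential size, whose entries are computable in polynomial space. Zeroness of $\mathbb Q$-weighted automata is in NC~\cite{tzeng,kiefer}, and hence in polylogarithmic space. Testing all coordinates gives a PSPACE algorithm.

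\begin{proof}[Proof of Corollary~\ref{cor:all}]
The sets $\mathcal D_n$ depend on $P$ and $Q$ but not on $\rho$. Let $Z_1,\dots,Z_k$ be the maximal elements of their limit. Equivalence holds at $\rho$ exactly when $(\rho\cdot P,\rho\cdot Q)$ lies in some $Z_i$.

A convex set covered by finitely many linear subspaces lies in one of them. Equivalence for all $\rho$ therefore means that the span of all these pairs lies in one $Z_i$. Use this span as $L_0$. In the algorithms, this amounts to repeating each environment test for every matrix unit in place of $\rho$, which does not affect the bounds.
\end{proof}

\section{Proofs about Lower Bounds}\label{app:lower}

First let $\Hid=\emptyset$. Encode the configuration of a deterministic linear bounded automaton by Booleans $\tilde x$. Acceptance and the next configuration are given by Boolean formulas of polynomial size. Define
\[
\mathsf N(\tilde x)=\ite{\mathit{accept}(\tilde x)}{\nil}{t{:}\tau.\mathsf N(\mathit{next}(\tilde x))},\qquad\mathsf N'=t{:}\tau.\mathsf N'.
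\]
Started at the initial configuration, $\mathsf N$ is bisimilar to $\mathsf N'$ exactly when the automaton does not accept. This proves PSPACE-hardness. From now on $\Hid$ is infinite and $\Sigma=\emptyset$.

\subsection{Encoding Fixed-Point Equations}

A \emph{register system} is a finite set of predicates on $\mathbb N^k$, each defined by one equation of the following forms:
\begin{align*}
&\text{(i)}\ p=(n_i=n_j),&&\text{(ii)}\ p=p_0\wedge p_1,&&\text{(iii)}\ p=p_0\vee p_1,\\
&\text{(iv)}\ p=p_0[n_i:=n_i+1],&&\text{(v)}\ p=p_0[n_i:=0],&&\text{(vi)}\ p=\exists n_i.\,p_0 .
\end{align*}
In (iv) and (v), $p_0$ is evaluated after the assignment. We always take the greatest solution.

For each $p$ we define constants $L_p$ and $R_p$ with Boolean parameters $x_1,\dots,x_k$. Arguments that are passed unchanged are omitted. The $j$th summand of every sum has the hidden tag $t_j$, a lone prefix counting as a sum with one summand. Let $c$ be a channel for numbers and $c'$ a channel for Booleans, and write $[S,S']=c!0.S+c!1.S'$.

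The term $\mathbf{any}\ y.S$ denotes a call, with $y=\mathit{true}$, of a new constant
\[
\mathsf N(\dots,y)=\Coin_{1/2}(z).\mathsf N(\dots,y\wedge z=0)+\tau.\mathsf N(\dots,\mathit{true})+S .
\]
The six forms are translated as follows.
\begin{itemize}
\item[(i)] $L_p=c'!x_i$ and $R_p=c'!x_j$.
\item[(ii)] $L_p=[L_{p_0},L_{p_1}]$ and $R_p=[R_{p_0},R_{p_1}]$.
\item[(iii)] $R_p=c!0.[R_{p_0},L_{p_1}]+c!0.[L_{p_0},R_{p_1}]$. The body of $L_p$ has these two summands and also $c!0.[L_{p_0},L_{p_1}]$.
\item[(iv)] $L_p=c!0.\Coin_{1/2}(z).L_{p_0}[(x_i\wedge z=0)/x_i]$, and likewise for $R_p$.
\item[(v)] $L_p=c!0.L_{p_0}[\mathit{true}/x_i]$, and likewise for $R_p$.
\item[(vi)] Put $L^*(y)=[L_{p_0}[y/x_i],\,c'!y]$ and $R^*(y)=[R_{p_0}[y/x_i],\,c'!y]$. Define
\begin{align*}
C&=\mathbf{any}\ y'.\,c!0.L^*(y'),&C'(y)&=\mathbf{any}\ y'.\big(c!0.L^*(y')+c!0.R^*(y)\big),\\
R_p&=c!0.\mathbf{any}\ y.\,c!0.C'(y),&L_p&=c!0.\mathbf{any}\ y.\big(c!0.C'(y)+c!0.C\big).
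\end{align*}
\end{itemize}
For a term $S$, let $S\langle\vec n\rangle$ be the distribution obtained by independently making each $x_i$ true with probability $2^{-n_i}$. The parameters $y$ and $y'$ represent numbers in the same way. The two silent moves of $\mathbf{any}\ y.S$ then increment and reset the number represented by $y$.

\begin{lemma}\label{lem:enc}
For $m\in\{\br,\wk\}$, we have $L_p\langle\vec n\rangle\sim_mR_p\langle\vec n\rangle$ if and only if $p(\vec n)$ holds. If form (vi) is not used, this also holds for $m=\st$, and the processes are convergent.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:fa}, regarding two compared distributions as tables supported on the same single history. A move to zero can always be answered by a disabled scheduler of the same colour. Apart from terminated and zero tables, the reachable states are of three kinds.
\begin{itemize}
\item A \emph{test} outputs one Boolean on $c'$. Two tests are equal if they represent the same number. Otherwise they are not even weakly bisimilar.
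\item A \emph{delay}, arising in (iv), has a single non-zero move, which is silent and preserves mass.
\item Every other state belongs to a \emph{menu}. This is a set of states that is strongly connected by, and closed under, non-zero silent moves. It is a singleton for an ordinary sum, and has one member for each value of $y$ in the case of $\mathbf{any}\ y.S$. The other non-zero moves of its members are outputs on $c$ of mass $1$, called its \emph{entries}.
\end{itemize}
Members of a menu are weakly bisimilar, and a delay is weakly bisimilar to its successor. Thus non-zero silent moves stay in a weak bisimilarity class. It follows that, for weakly bisimilar menus, each entry of one is matched by an entry of the other with the same output and a weakly bisimilar target.

Suppose that $L_p\langle\vec n\rangle$ and $R_p\langle\vec n\rangle$ are weakly bisimilar. We check that the right-hand side of the equation for $p$ holds, when each predicate is read as weak bisimilarity of its two constants.

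This is immediate for (i), (ii), (iv) and (v). In (iii), $[L_{p_0},L_{p_1}]$ must match $[R_{p_0},L_{p_1}]$ or $[L_{p_0},R_{p_1}]$, which gives $p_0$ or $p_1$ respectively. In (vi), $C$ must match $C'(y)$ for some represented value $v$ of $y$. Then $R^*(y)$ must match some $L^*(y')$. The tests force $y'$ to represent $v$ too, and the first components give $p_0$ with $n_i=v$. By coinduction, $p(\vec n)$ holds in the greatest solution.

Conversely, take the identity relation and all pairs $(L_p\langle\vec n\rangle,R_p\langle\vec n\rangle)$ for which $p(\vec n)$ holds. For each such pair add the following, and close under symmetry.
\begin{itemize}
\item In (iii), relate $[L_{p_0},L_{p_1}]$ to $[R_{p_0},L_{p_1}]$ if $p_0(\vec n)$ holds, and to $[L_{p_0},R_{p_1}]$ otherwise.
\item In (iv), relate the two delays.
\item In (vi), relate all members of the two outer menus. With $y$ representing a witness, relate all members of the menus of $C$ and $C'(y)$, and relate $L^*(y)$ to $R^*(y)$.
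\end{itemize}
Related menus have matching entries with related targets, and related delays have related successors. Without (vi), all menus are singletons, so this is a strong bisimulation. There are then no consecutive silent moves, which gives convergence.

With (vi), answer a silent move inside a menu by staying put. Answer an entry by moving silently to a member that offers the matching entry. That member is related to the challenger, so the relation is a branching bisimulation.
\end{proof}

\subsection{The Reductions}

Compound formulas can be expressed with auxiliary predicates. Truth and falsity are comparisons of registers set to equal or different values.

\paragraph{PSPACE}
Given a quantified Boolean formula in negation normal form, use one register for each variable, initially $0$, and two registers holding $0$ and $1$. Literals become comparisons. A universal quantifier becomes $p\wedge p[n_i:=n_i+1]$, and an existential one becomes $p\vee p[n_i:=n_i+1]$. This gives an acyclic system of polynomial size without (vi), to which Lemma~\ref{lem:enc} applies.

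It remains to remove the constants. Replace each constant by a parallel server, which receives the $k$ arguments on its own restricted channel and then runs the body. Replace each call by the $k$ corresponding outputs. Since the system is acyclic, an execution calls each server at most once. Only one body or call is active at a time, so the process is deterministic.

Every call now adds exactly $k$ delays on either side. A server that can still be called has not been consumed, and the others have no effect. The proof of Lemma~\ref{lem:enc} therefore applies, with corresponding delays related. This gives PSPACE-hardness for recursion-free processes in all three modes.

\paragraph{Ackermann}
Consider non-deterministic counter machines with increments, resets, and decrements that block at zero. Reachability of a given control state from zero counters is Ackermann-hard~\cite{phs,schmitz}.

Represent each counter as a difference $n^+-n^-$ of two registers. Let the predicate of the target state be false. For any other state, take the conjunction over its instructions of
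\[
p'[n^+:=n^++1],\qquad p'[n^+:=0][n^-:=0],\qquad(n^+=n^-)\vee p'[n^-:=n^-+1],
\]
for an increment, a reset and a decrement respectively. Here $p'$ is the predicate of the next state.

The valuations with non-negative differences from which the target is unreachable form a post-fixed point. Conversely, a run to the target refutes the predicate, by induction on its length. The initial predicate thus holds exactly when the target is unreachable. Form (vi) is not used, and the Ackermann class is closed under complement. Lemma~\ref{lem:enc} gives Ackermann-hardness for convergent finite control in all three modes.

\paragraph{The analytical bound}
It is $\Sigma^1_1$-hard to decide whether a non-deterministic two-counter machine has a run that visits its initial state infinitely often~\cite{ah}. Add a budget counter, which is set to an arbitrary value at each visit to the initial state and is decremented before every instruction. The modified machine has an infinite run exactly when the original has such a recurring run.

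Let the predicate of a state be the disjunction over its instructions. An increment is form (iv), and an arbitrary assignment is form (vi). With a scratch register $n_s$, a zero test and a blocking decrement followed by $p'$ are respectively
\[
(n_s=n_i)[n_s:=0]\wedge p',\qquad
\exists n_s.\Big((n_s=n_i)[n_s:=n_s+1]\ \wedge\ \exists n_i.\,(n_i=n_s\wedge p')\Big).
\]
The greatest solution holds exactly at the configurations that have an infinite run. Lemma~\ref{lem:enc} gives $\Sigma^1_1$-hardness in the branching and weak modes. This completes the proof of Theorem~\ref{thm:cx}. \qed

\end{document}
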